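# The sharp form of the spherically averaged endpoint Strichartz estimate in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $L^2_tL^\infty_x$ Strichartz estimate for the Schrödinger equation on $\mathbb R^2$ is false. Tao showed that it holds after an $L^2$ average in the angle, and asked for the best angular exponent. We prove that every finite exponent $p$ works, with best constant of order $\sqrt p$. For $2\le p<\infty$ one gains exactly $1/(2p)$ angular derivatives, endpoint included. For $p=2$ the optimal gain was known only to lie between $1/7$ and $1/3$. We also find the optimal rearrangement-invariant angular norm, characterize the monotone angular weights that restore the $L^2_tL^\infty_x$ estimate, and show that the radial mode is the only obstruction to the averaged retarded double endpoint.

## 1. Introduction

Let $U(t)=e^{it\Delta}$ on $\mathbb R^2=\mathbb C$, and write $x=re^{i\theta}$. The circle $\mathbb T$ carries the measure $d\theta/2\pi$, and the radial variable carries $d\mu=2\pi r\,dr$. Put
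$$D=-i\partial_\theta,\qquad \Lambda=(1+D^2)^{1/2},\qquad \|g\|_{W^{\gamma,p}}=\|\Lambda^\gamma g\|_{L^p(\mathbb T)},\qquad H^\gamma=W^{\gamma,2}.$$
Let $\Pi$ denote the angular mean, and let $\mathcal RF(t)=\int_{s<t}U(t-s)F(s)\,ds$.

For a norm $Z$ on functions on $\mathbb T$, consider the estimate
$$\|U(t)f\|_{L^2_tL^\infty_rZ}:=\Big(\int_{\mathbb R}\operatorname*{ess\,sup}_{r>0}\big\|U(t)f(re^{i\,\cdot})\big\|_Z^2\,dt\Big)^{1/2}\le C\|f\|_{L^2(\mathbb R^2)}.\tag{E}$$

### Previous results

* Montgomery-Smith [13] showed that (E) fails for $Z=L^\infty$.
* Tao [16] proved (E) for $Z=L^2$; see also Stefanov [14] for radial data. Tao also proved the retarded estimate with one endpoint norm, and showed that $\mathcal R:L^2_tL^1_x\to L^2_tL^\infty_x$ is unbounded even on radial functions. He remarked that his proof gives $Z=H^\varepsilon$ for some $\varepsilon>0$, hence $Z=L^p$ for some $p>2$, and left the best $p$ open.
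* Machihara, Nakamura, Nakanishi and Ozawa [12, Theorem 5.1] showed that $Z=H^\gamma$ requires $\gamma\le1/3$. For the three-dimensional wave equation they obtained all finite angular exponents, with constant $O(\sqrt p)$.
* Guo, Li, Nakanishi and Yan [7, Theorem 1.2] proved (E) for $Z=H^\gamma$ with $\gamma<1/7$. This is the best positive result we know of. By Sobolev embedding it gives $Z=L^p$ for $p<14/5$.
* Gustafson, Nakanishi and Tsai [8, §10] proved the retarded double endpoint for radial functions in the presence of a sufficiently repulsive potential. A single angular mode $n\ne0$ is a radial problem with the repulsive potential $n^2/r^2$. Averaged double endpoint estimates in dimensions $d\ge3$ appear in [7, 11].

### New results

**Theorem 1 (sharp angular smoothing).** *Let $1\le p<\infty$ and $\gamma\in\mathbb R$. The estimate*
$$\|\Lambda^\gamma U(t)f\|_{L^2_tL^\infty_rL^p_\theta}\le C\|f\|_2$$
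*holds if and only if $\gamma\le\min\{\frac14,\frac1{2p}\}$.*

Let $g^*$ be the decreasing rearrangement of $g$. The space $X$ of Brezis–Wainger and Hansson [3, 9] is defined by
$$\|g\|_X^2=\int_0^1\frac{g^*(\sigma)^2}{\log^2(e^2/\sigma)}\,\frac{d\sigma}{\sigma}.$$
The weight $\sigma^{-1}\log^{-2}(e^2/\sigma)$ is decreasing, so $X$ is a rearrangement-invariant Banach function space. We use this term in the sense of [2], which includes the Fatou property. Restricting the integral to $(0,\sigma)$ gives
$$g^*(\sigma)\le\|g\|_X\sqrt{\log(e^2/\sigma)}.\tag{1}$$
Hence $X\subset\exp L^2$ and $\|g\|_{p}\le C\sqrt p\,\|g\|_X$.

**Theorem 2 (optimal angular integrability).** *Estimate (E) holds for $Z=X$. It holds for a rearrangement-invariant Banach function space $Z$ if and only if $X\hookrightarrow Z$. In particular it holds for $Z=\exp L^2$ and for $Z=L^p$, $1\le p<\infty$. The best constant for $L^p$ is comparable to $\sqrt p$.*

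**Theorem 3 (the unaveraged endpoint).** *Let $\omega:[0,\infty)\to(0,\infty)$ be nondecreasing. The estimate*
$$\|U(t)f\|_{L^2_tL^\infty_x}\le C\|\omega(|D|)f\|_2$$
*holds if and only if $\sum_{n\ge1}\frac1{n\,\omega(n)^2}<\infty$.*

Write $X'$ for the associate space of $X$, and $(W^{\gamma,p})'=W^{-\gamma,p'}$.

**Theorem 4 (inhomogeneous estimates).** *Let $2\le p,q<\infty$, and assume qualitatively that $F\in L^1_tL^2_x$.*

*(a) Let $Z=X$ or $Z=W^{1/(2p),p}$. Let $1/\tilde q+1/\tilde r=1/2$ with $2<\tilde q\le\infty$. Then*
$$\Big\|\int U(-s)F(s)\,ds\Big\|_2\le C\|F\|_{L^2_tL^1_rZ'},\qquad \|\mathcal RF\|_{L^2_tL^\infty_rZ}\le C\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}.$$

*(b) If $\Pi F=0$, the double endpoint estimates hold:*
$$\|\Lambda^{\frac1{2p}}\mathcal RF\|_{L^2_tL^\infty_rL^p_\theta}\le C_{p,q}\|\Lambda^{-\frac1{2q}}F\|_{L^2_tL^1_rL^{q'}_\theta},\qquad \|\mathcal RF\|_{L^2_tL^\infty_rX}\le C\|F\|_{L^2_tL^1_rX'}.$$

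By Tao's radial counterexample, the hypothesis $\Pi F=0$ cannot be dropped.

### Method

On the $n$-th angular mode, the $TT^*$ kernel contains $J_n(r\rho/2(t-s))$. Near its turning point $z=n$, the function $J_n(z)$ exceeds its typical size $z^{-1/2}$. The main new step, Lemma 6, shows that this excess costs nothing on average, however the radii depend on time.

The dyadic decomposition in $t-s$ follows Keel and Tao [10]. Dyadic annuli are also used in [7, 8]. Lemma 11 is an angular counterpart of the logarithmic bound in [17]. The use of Brownian motion for lower bounds is Montgomery-Smith's idea [13], also used in [7].

Besides textbook harmonic analysis, we quote the following results.

* **Radial estimate** [16]: $\|U(t)f\|_{L^2_tL^\infty_x}\le C\|f\|_2$ for radial $f$.
* **Classical Strichartz estimates** (see [10]): $\|\int U(-s)F(s)ds\|_2\le C\|F\|_{L^{\tilde q'}_tL^{\tilde r'}_x}$ for $\tilde q,\tilde r$ as in Theorem 4(a).
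* **Christ–Kiselev lemma** ([4], [16, §3]): if an integral operator in time is bounded from $L^a(\mathbb R;Y_1)$ to $L^b(\mathbb R;Y_2)$, where $Y_1,Y_2$ are Banach spaces and $a<b$, then so is its truncation to $s<t$.

The last two are needed only for Theorem 4(a).

## 2. The bilinear form

Implicit constants are absolute, except that they may depend on $p,q$ when these occur. Expand $f=\sum_nf_n(r)e^{in\theta}$. The *spectrum* of $f$ is the set of $n$ with $f_n\not\equiv0$. Functions of $D$ commute with $U(t)$.

A *test function* is an element of $L^2(\mathbb R\times\mathbb R^2)$ with compact support in $\mathbb R\times(\mathbb R^2\setminus\{0\})$. In Sections 2–5, $F$ and $G$ are test functions. We abbreviate
$$[F]_a=\|F\|_{L^2_tL^1_rL^a_\theta},\qquad 1\le a\le2,$$
so that $[F]_1\le[F]_a$. For measurable $E\subset\{(s,t):s<t\}$ put
$$B_E(F,G)=\iint_E\langle U(t-s)F(s),G(t)\rangle\,ds\,dt.$$
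The integral converges absolutely. We write $B$ when $E=\{s<t\}$, and $B_\tau$ when $E=\{\tau\le t-s<2\tau\}$. Then
$$\Big\|\int U(-s)F(s)\,ds\Big\|_2^2=2\operatorname{Re}B(F,F).\tag{2}$$

The kernel of $U(\sigma)$ is $(4\pi i\sigma)^{-1}e^{i|x-y|^2/4\sigma}$, and $e^{-iz\cos\alpha}=\sum_n(-i)^nJ_n(z)e^{in\alpha}$. Hence, for $\sigma>0$ and compactly supported $f,g\in L^2$,
$$|\langle U(\sigma)f,g\rangle|\le\frac1{4\pi\sigma}\iint|S|\,d\mu(\rho)\,d\mu(r),\tag{3}$$
where $z=r\rho/(2\sigma)$ and
$$S=\iint e^{-iz\cos(\theta-\varphi)}f(\rho e^{i\varphi})\overline{g(re^{i\theta})}\,\frac{d\varphi\,d\theta}{(2\pi)^2}=\sum_n(-i)^nJ_n(z)f_n(\rho)\overline{g_n(r)}.$$
If $f$ has spectrum in $\Sigma$, the two expressions for $S$ give
$$|S|\le\min\Big\{1,\sum_{n\in\Sigma}|J_n(z)|\Big\}\,\|f(\rho e^{i\cdot})\|_{L^1_\theta}\|g(re^{i\cdot})\|_{L^1_\theta}.\tag{4}$$

Recall that $|J_{-n}|=|J_n|$. The following bounds are classical.

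**Lemma 5.** *For integers $n\ge0$ and $z>0$,*
$$|J_n(z)|\le\frac{(z/2)^n}{n!},\qquad |J_n(z)|\lesssim z^{-1/3},\qquad |J_n(z)|\lesssim(z|z-n|)^{-1/4}.$$

*Proof.* The first bound is in [18, §3.31]. Write $J_n(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{i\phi}d\theta$ with $\phi=z\sin\theta-n\theta$. Since $(\phi'')^2+(\phi''')^2=z^2$, van der Corput's lemma [15, Ch. VIII] and $|J_n|\le1$ give the second bound.

Let $d=|z-n|$. If $d\le z^{1/3}$, the third bound follows from the second. Otherwise split $[-\pi,\pi]$ into $O(1)$ intervals on which $\phi'$ is monotone and either $|\phi'|\ge d/2$ or $|\phi'|\le d/2$. Intervals of the first kind contribute $O(d^{-1})$, and $d^{-1}\le(zd)^{-1/4}$. Intervals of the second kind occur only if $z>n$. On them
$$(\phi'')^2=(d-\phi')(z+n+\phi')\ge zd/4,$$
so they contribute $O((zd)^{-1/4})$. ∎

Set $w(y)=|y|^{-1/4}e^{-|y|}$. Since $|1-e^{-y}|\gtrsim\min\{1,|y|\}$, the third bound implies
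$$|J_0(z)|\lesssim z^{-1/2},\qquad |J_n(z)|\lesssim z^{-1/2}\Big(1+w\Big(\log\frac z{|n|}\Big)\Big)\quad(n\ne0).\tag{5}$$

## 3. Short time separations

**Lemma 6.** *Let $a,b\ge0$ be compactly supported $L^2$ functions on $\mathbb R\times(0,\infty)$. Uniformly in $c,\tau>0$,*
$$\frac1\tau\iint_{\tau\le t-s<2\tau}\iint w\Big(\log\frac{r\rho}{c(t-s)}\Big)a(s,\rho)\,b(t,r)\,d\mu(\rho)\,d\mu(r)\,ds\,dt\lesssim\|a\|_{L^2_tL^1_r}\|b\|_{L^2_tL^1_r}.$$

*Proof.* Fix $0\le\psi\in C_c^\infty((1/2,4))$ with $\psi=1$ on $[1,2]$. For $\xi\in\mathbb R$ put $k_\xi(\sigma)=\tau^{-1}\psi(\sigma/\tau)\sigma^{-i\xi}$. Van der Corput's second derivative test gives
$$|\widehat{k_\xi}(\eta)|=\Big|\int\psi(\sigma)e^{-i(\xi\log\sigma+\tau\eta\sigma)}d\sigma\Big|\lesssim(1+|\xi|)^{-1/2}$$
uniformly in $\eta$. Also
$$\widehat w(\xi)=2\Gamma(3/4)\operatorname{Re}\,(1+i\xi)^{-3/4}=O\big((1+|\xi|)^{-3/4}\big).$$

Let $w_\varepsilon\ge0$ be the Gaussian mollification of $w$ with Fourier transform $\widehat w(\xi)e^{-\varepsilon\xi^2}$. By positivity and Fatou's lemma, it suffices to bound the integral, uniformly in $\varepsilon$, with $w$ replaced by $w_\varepsilon$ and the time cutoff replaced by $\psi((t-s)/\tau)$. By Fourier inversion, that integral equals
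$$\frac1{2\pi}\int\widehat w(\xi)e^{-\varepsilon\xi^2}c^{-i\xi}\int(k_\xi*a_\xi)(t)\,b_\xi(t)\,dt\,d\xi,$$
where $a_\xi(s)=\int\rho^{i\xi}a(s,\rho)\,d\mu(\rho)$ and $b_\xi$ is defined likewise. We have $\|a_\xi\|_2\le\|a\|_{L^2_tL^1_r}$, and the same for $b$. By Plancherel's theorem the expression is at most
$$C\int(1+|\xi|)^{-5/4}d\xi\;\|a\|_{L^2_tL^1_r}\|b\|_{L^2_tL^1_r}.\qquad∎$$

**Lemma 7.** *If $F,G$ are supported in $\{|x|\ge R\}$ and $2\le p\le\infty$, then*
$$|B_\tau(F,G)|\lesssim(\tau/R^2)^{1/p}[F]_{p'}[G]_{p'}.$$

*Proof.* For $p=\infty$, use (3), (4) and Young's inequality in time.

For $p=2$, insert the series for $S$ into (3), take absolute values, and apply (5). Here $z\ge R^2/(4\tau)$. The term $1$ in (5) is handled by Young's inequality, and the term $w$ by Lemma 6 with $c=2|n|$. Thus
$$|B_\tau(F,G)|\lesssim(\tau/R^2)^{1/2}\sum_n\|F_n\|_{L^2_tL^1_r}\|G_n\|_{L^2_tL^1_r}.$$
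Minkowski's inequality gives $\sum_n\|F_n\|^2_{L^2_tL^1_r}\le[F]_2^2$, so Cauchy–Schwarz finishes this case.

The remaining cases follow from the Riesz–Thorin theorem for mixed norms [1]. ∎

## 4. Summing over time scales and annuli

Let $A_R=\{R\le|x|<2R\}$. Throughout this section $N\ge1$ is an integer, $F$ and $G$ have spectrum in $\{|n|\ge N\}$, and $2\le p,q<\infty$.

**Lemma 8.** *Let $F$ be supported in $A_{R'}$ and $G$ in $A_R$. If $T\ge6RR'/N$ and $E\subset\{t-s\ge T\}$, then*
$$|B_E(F,G)|\lesssim2^{-N}\frac{RR'}{NT}[F]_1[G]_1.$$

*Proof.* Let $\sigma=t-s\ge T$ and $\delta=eRR'/(N\sigma)<1/2$. In (4) we have $z\le2RR'/\sigma$. For $|n|\ge N$, Lemma 5 gives $|J_n(z)|\le(ez/2|n|)^{|n|}\le\delta^{|n|}$. The sum over these $n$ is $O(2^{-N}\delta)$. Therefore
$$|\langle U(\sigma)F(s),G(t)\rangle|\lesssim2^{-N}\frac{RR'}{N\sigma^2}\|F(s)\|_{L^1_x}\|G(t)\|_{L^1_x}.$$
Apply Young's inequality. ∎

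**Lemma 9.** *If $F$ is supported in $A_R$ and $I$ is a bounded time interval, then*
$$\Big\|\int_IU(-s)F(s)\,ds\Big\|_2\lesssim\min\Big\{\frac{|I|}{R^2},\frac1N\Big\}^{\frac1{2p}}[1_IF]_{p'}.$$

*Proof.* Apply (2) to $1_IF$. For any $T>0$, summing Lemma 7 over $\tau=T/2,T/4,\dots$ bounds the contribution of $\{0<t-s<T\}$ by $C_p(T/R^2)^{1/p}[1_IF]_{p'}^2$. Taking $T=|I|$ gives the first bound. For the second, take $T=6R^2/N$ and use Lemma 8 on $\{t-s\ge T\}$. ∎

Write $F^j=1_{A_{2^j}}F$. Since the radial norm is $L^1$,
$$\sum_j[F^j]_a^2\le[F]_a^2.\tag{6}$$
The same holds for any other partition into annuli.

**Proposition 10.** *With $\beta=1/(4\max\{p,q\})$,*
$$|B(F^j,G^k)|\lesssim N^{-\frac1{2p}-\frac1{2q}}\,2^{-\beta|j-k|}\,[F^j]_{q'}[G^k]_{p'}.\tag{7}$$
*Consequently*
$$|B(F,G)|\lesssim N^{-\frac1{2p}-\frac1{2q}}[F]_{q'}[G]_{p'}.\tag{8}$$

*Proof.* Put $R'=2^j$ and $R=2^k$. Assume first that $R\ge R'$, and set
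$$T=\frac{6RR'}N\Big(\frac R{R'}\Big)^{1/2}.$$
Use the Whitney decomposition of $\{s<t\}$ into squares $I\times J$. Here $I,J$ are dyadic intervals of equal length that are not adjacent but have adjacent parents. Each interval occurs in $O(1)$ squares.

The squares of side at least $T$ lie in $\{t-s\ge T\}$. By Lemma 8 their union contributes at most $C2^{-N}(R'/R)^{1/2}[F^j]_1[G^k]_1$, which is acceptable.

A square of side $\tau<T$ contributes
$$\Big\langle\int_IU(-s)F^j(s)\,ds,\ \int_JU(-t)G^k(t)\,dt\Big\rangle.$$
By Lemma 9, its modulus is at most
$$CN^{-\frac1{2q}}(\tau/R^2)^{\frac1{2p}}[1_IF^j]_{q'}[1_JG^k]_{p'}.$$
Sum over the squares of side $\tau$ by Cauchy–Schwarz, and then over dyadic $\tau<T$. Since $T/R^2=6N^{-1}(R'/R)^{1/2}$, this proves (7).

If $R<R'$, exchange $R$ and $R'$ in the definition of $T$. Then use the bound $(\tau/R'^2)^{1/(2q)}$ for $F^j$ and the bound $N^{-1/(2p)}$ for $G^k$.

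Finally, (8) follows from (7), (6) and Young's inequality on $\mathbb Z$. ∎

## 5. Summing over angular frequencies

Fix an even real $v\in C_c^\infty((-2,2))$ with $v=1$ on $[-1,1]$. For dyadic $N$ let $V_N=v(D/N)$, so that $V_N=\Pi$ when $N\le1/2$. For dyadic $N\ge1$ let
$$Q_N=V_N-V_{N/2},\qquad \widetilde Q_N=V_{2N}-V_{N/4}.$$
These operators are self-adjoint and uniformly bounded on every $L^a(\mathbb T)$. They satisfy $\widetilde Q_NQ_N=Q_N$ and $\sum_{N\ge1}Q_N=1-\Pi$. By (8),
$$|B(Q_NF,G)|=|B(Q_NF,\widetilde Q_NG)|\lesssim N^{-\frac1{2p}-\frac1{2q}}[Q_NF]_{q'}[\widetilde Q_NG]_{p'}.\tag{9}$$

### Sobolev norms

For $1<a\le2$ and $\gamma\in\mathbb R$, the Littlewood–Paley inequality on $\mathbb T$ gives
$$\sum_NN^{-2\gamma}\big(\|Q_Nh\|_a^2+\|\widetilde Q_Nh\|_a^2\big)\le C_{a,\gamma}\|\Lambda^{-\gamma}h\|_a^2.$$
Sum (9) by Cauchy–Schwarz, and move the $\ell^2_N$ norm inside $L^2_tL^1_r$ by Minkowski's inequality. For $2\le p,q<\infty$ we obtain
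$$|B((1-\Pi)F,G)|\lesssim[\Lambda^{-\frac1{2q}}F]_{q'}\,[\Lambda^{-\frac1{2p}}G]_{p'}.\tag{10}$$

### A logarithmic bound

**Lemma 11.** *If $F,G$ have spectrum in $\{1\le|n|\le M\}$, with $M\ge2$, then*
$$|B(F,G)|\lesssim(\log M)\,[F]_1[G]_1.$$

*Proof.* Let $L=\lceil8\log_2M\rceil$. For $l\in\mathbb Z$ let $F^{(l)}=\sum_{lL\le j<(l+1)L}F^j$, and define $G^{(l)}$ likewise.

By Lemma 5, the minimum in (4) is $O(\min\{z,1,Mz^{-1/3}\})$. For the pair $F^{(l)},G^{(l')}$ we have $c/\sigma\le z\le4^Lc/\sigma$, where $c=2^{(l+l')L-1}$. Moreover
$$\int_0^\infty\min\Big\{\frac{4^Lc}\sigma,\,1,\,M\Big(\frac\sigma c\Big)^{1/3}\Big\}\frac{d\sigma}\sigma=4+\log(4^LM^3)\lesssim\log M.$$
So (3) and Young's inequality give
$$|B(F^{(l)},G^{(l')})|\lesssim(\log M)[F^{(l)}]_1[G^{(l')}]_1.$$
By (6), the pairs with $|l-l'|\le1$ have an acceptable sum.

The other pairs involve only annuli with $|j-k|>L$. For these use (7) with $N=1$ and $p=q=2$, together with $[F^j]_2\le(2M)^{1/2}[F^j]_1$ and the same bound for $G^k$. Their total contribution is at most
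$$CM\sum_{|j-k|>L}2^{-|j-k|/8}[F^j]_1[G^k]_1\lesssim M2^{-L/8}[F]_1[G]_1\le[F]_1[G]_1.\qquad∎$$

### The space $X$

**Proposition 12.** *We have*
$$|B((1-\Pi)F,G)|\lesssim\|F\|_{L^2_tL^1_rX'}\|G\|_{L^2_tL^1_rX'}.\tag{11}$$

*Proof.* Let $N_{-1}=1/2$. For $m\ge0$ let
$$N_m=2^{2^m},\qquad \epsilon_m=N_m^{-1/16},\qquad P_m=V_{N_m}-V_{N_{m-1}}=\sum_{N_{m-1}<N\le N_m}Q_N.$$

*Step 1.* We claim that, for $a,b\in\{1,2\}$,
$$|B(P_mF,G)|\lesssim2^m\epsilon_m^{a+b-2}[F]_a[G]_b.\tag{12}$$

* For $a=b=1$, apply Lemma 11 to $P_mF$ and $(V_{2N_m}-\Pi)G$, with $M=4N_m$.
* For $a=b=2$, sum (9) with $p=q=2$. This gives the constant $O(N_m^{-1/4})$, and $N_m^{-1/4}\le\epsilon_m^2$.
* For $(a,b)=(1,2)$, use (9) with $q=4$, $p=2$, and Bernstein's inequality $\|Q_Nh\|_{4/3}\lesssim N^{1/4}\|h\|_1$. This gives the constant $C\sum_{N>N_{m-1}}N^{-1/8}\lesssim\epsilon_m$. The case $(2,1)$ is the same with $q=2$, $p=4$.

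*Step 2.* For $h\in L^2(\mathbb T)$ put
$$E_m=\{|h|>\|h\|_1/\epsilon_m\},\qquad K_m(h)=\|h1_{E_m}\|_1+\epsilon_m\|h1_{\mathbb T\setminus E_m}\|_2.$$
We claim that
$$\sum_m2^mK_m(h)^2\lesssim\|h\|_{X'}^2.\tag{13}$$
The second term of $K_m(h)$ is at most $\epsilon_m^{1/2}\|h\|_1\lesssim\epsilon_m^{1/2}\|h\|_{X'}$, and $\sum2^m\epsilon_m<\infty$.

For the first term, take a finitely supported sequence $c_m\ge0$ and set $g=\sum2^{m/2}c_m1_{E_m}$. The sets $E_m$ are nested and $|E_m|\le\epsilon_m$, so $g^*\le\sum2^{m/2}c_m1_{(0,\epsilon_m)}$. Hence
$$\|g\|_X^2\le\sum_{m,l}\frac{2^{(m+l)/2}c_mc_l}{\log(e^2/\epsilon_{\max(m,l)})}\lesssim\sum_{m,l}2^{-|m-l|/2}c_mc_l\lesssim\sum_mc_m^2.$$
It follows that
$$\sum_m2^{m/2}c_m\|h1_{E_m}\|_1=\int_{\mathbb T}g|h|\lesssim\|c\|_{\ell^2}\|h\|_{X'}.$$
Duality in $\ell^2$ proves (13).

*Step 3.* For each $m$, split $F$ and $G$ as in Step 2, separately for every $(t,r)$. The pieces are test functions. Applying (12) to the four resulting pairs gives
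$$|B(P_mF,G)|\lesssim2^m\|K_m(F)\|_{L^2_tL^1_r}\|K_m(G)\|_{L^2_tL^1_r}.$$
Sum in $m$ using Cauchy–Schwarz, Minkowski's inequality and (13). ∎

## 6. Proofs of the positive statements

Let $Z=X$ or $Z=W^{1/(2p),p}$ with $2\le p<\infty$. Choose a sequence $(h_i)$ that is $L^2$-dense in $\{h\in L^2(\mathbb T):\|h\|_{Z'}\le1\}$. Then $\|g\|_Z=\sup_i|\langle g,h_i\rangle|$ for every $g\in L^2(\mathbb T)$, whether or not this is finite. For $X$ this uses $X''=X$; see [2, Ch. 1].

Test against finite sums $\sum\phi_i(t,r)h_i(\theta)$ with disjointly supported $\phi_i$. This gives, for $u\in L^\infty_tL^2_x$,
$$\|u\|_{L^2_tL^\infty_rZ}=\sup\Big\{\Big|\iint u\,\overline G\,dx\,dt\Big|:\ G\text{ a test function},\ \|G\|_{L^2_tL^1_rZ'}\le1\Big\}.\tag{14}$$

**Sufficiency in Theorems 1 and 2.** The radial estimate handles $\Pi f$, so assume $\Pi f=0$. By (2) applied to $(1-\Pi)G$, and then (10) or (11),
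$$\Big|\iint U(t)f\,\overline G\Big|\le\|f\|_2\,\big(2|B((1-\Pi)G,G)|\big)^{1/2}\lesssim\|f\|_2\|G\|_{L^2_tL^1_rZ'}.$$
By (14), estimate (E) holds for $Z=X$ and for $Z=W^{1/(2p),p}$.

Smaller $\gamma$ are allowed because negative powers of $\Lambda$ are bounded on $L^2(\mathbb R^2)$. The range $p<2$ follows from $p=2$ by Hölder's inequality. The bound $C\sqrt p$ for $Z=L^p$ follows from (1).

**Sufficiency in Theorem 3.** Suppose $f$ has spectrum in $\{1\le|n|\le N_m\}$. Repeat the preceding argument with $(V_{N_m}-\Pi)G$ in place of $(1-\Pi)G$, using Lemma 11. This gives
$$\|U(t)f\|_{L^2_tL^\infty_x}\lesssim2^{m/2}\|f\|_2.$$
Split a general $f$ into $\Pi f$ and its parts with spectrum in $\{N_{m-1}<|n|\le N_m\}$. By Cauchy–Schwarz,
$$\|U(t)f\|_{L^2_tL^\infty_x}\lesssim\Big(\omega(0)^{-2}+\sum_{m\ge0}2^m\omega(N_{m-1})^{-2}\Big)^{1/2}\|\omega(|D|)f\|_2.$$
The sum is finite, because for $m\ge2$ monotonicity gives
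$$2^m\omega(N_{m-1})^{-2}\lesssim\sum_{N_{m-2}<n\le N_{m-1}}\frac1{n\,\omega(n)^2}.$$

**Proof of Theorem 4.** The first estimate in (a) is dual to (E). Composing (E) with the classical Strichartz estimate shows that $F\mapsto\int_{\mathbb R}U(t-s)F(s)\,ds$ maps $L^{\tilde q'}_tL^{\tilde r'}_x$ to $L^2_tL^\infty_rZ$. Since $\tilde q'<2$, the Christ–Kiselev lemma gives the second estimate.

For (b), note that $\iint\mathcal RF\,\overline G=B(F,G)$. If $F$ is a test function, the claims follow from (10), (11) and (14). In general, restrict $F$ to
$$\{|t|\le k,\ \|F(t)\|_2\le k,\ 1/k\le|x|\le k\}.$$
These restrictions are test functions with zero angular mean, and their norms on the right side are no larger than those of $F$. They converge to $F$ in $L^1_tL^2_x$, so we may pass to the limit in $B(\cdot,G)$. ∎

## 7. Sharpness

### Necessity in Theorem 1

Let $p\ge2$, and suppose the estimate holds for some $\gamma>1/(2p)$. Decreasing $\gamma$ if necessary, assume $\gamma\le1/2$. For large $\lambda$ let
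$$f(x)=\lambda^{1/2}e^{i\lambda x_2}e^{-\lambda|x-(1,0)|^2}.$$
Then $\|f\|_2^2=\pi/2$ and
$$|U(t)f(x)|=\frac{\lambda^{1/2}}{(1+16\lambda^2t^2)^{1/2}}\exp\Big(-\frac{\lambda|x-(1,2\lambda t)|^2}{1+16\lambda^2t^2}\Big).$$
For $0\le t\le1/\lambda$, this is $\gtrsim\lambda^{1/2}$ on an arc of angle $\lambda^{-1/2}$ of the circle through $(1,2\lambda t)$. Therefore
$$\|U(t)f\|_{L^2_tL^\infty_rL^p_\theta}\gtrsim\lambda^{-1/(2p)}.$$

On the other hand, $Df=\lambda(x_1+2ix_2)f$, so $\|(D-\lambda)f\|_2\lesssim\lambda^{1/2}$. The part of $f$ with spectrum in $\{|n|\le\lambda/2\}$ thus has norm $O(\lambda^{-1/2})$. Hence $\|\Lambda^{-\gamma}f\|_2\lesssim\lambda^{-\gamma}$. The assumed estimate, applied to $\Lambda^{-\gamma}f$, gives $\lambda^{-1/(2p)}\le C\lambda^{-\gamma}$, which is false for large $\lambda$.

Now let $p<2$. On a single angular mode all $L^p_\theta$ norms coincide. So the estimate for $(\gamma,p)$, applied to each mode and summed in $\ell^2$, implies the estimate for $(\gamma,2)$. Hence $\gamma\le1/4$. This completes the proof of Theorem 1. ∎

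### A general obstruction

**Proposition 13.** *Let $Z$ be a rotation-invariant norm on trigonometric polynomials. Suppose (E) holds with constant $A$ for all $f$ with finite spectrum. Then $\|g\|_Z\le CA\|g\|_{H^{1/2}}$ for all trigonometric polynomials $g$, with $C$ absolute.*

*Proof.* Let $b_t$ be planar Brownian motion with generator $\Delta$ and $b_0=0$. For $k>0$ let $\psi_{n,k}(re^{i\theta})=J_n(kr)e^{in\theta}$. This function is bounded by $1$ and is a superposition of plane waves of frequency $|\xi|=k$. Hence
$$\mathbb E[\psi_{n,k}(b_t)\mid b_s]=e^{-(t-s)k^2}\psi_{n,k}(b_s)\qquad(s<t).$$
Define
$$Y_n(k)=\int_0^\infty e^{-t-itk^2}\psi_{n,k}(b_t)\,dt.$$
Expanding the square and conditioning on the earlier time gives
$$\mathbb E|Y_n(k)|^2=2\operatorname{Re}\frac1{1+(1+i)k^2}\int_0^\infty e^{-2s}\,\mathbb E\,J_n(k|b_s|)^2\,ds.$$
The factor in front of the integral is at least $(1+k^2)^{-1}$.

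On the event $0<|b_s|\le1$,
$$\int_0^\infty\frac{J_n(k|b_s|)^2}{1+k^2}\,k\,dk=\int_0^\infty\frac{J_n(z)^2\,z}{|b_s|^2+z^2}\,dz\ge\frac12\int_1^\infty J_n(z)^2\frac{dz}z\gtrsim\frac1{1+|n|}.$$
The last step is clear for $n=0$. For $n\ne0$, use $\int_0^\infty J_n(z)^2dz/z=1/(2|n|)$ [18, §13.42]. By Lemma 5, the integral over $(0,1)$ is at most a quarter of this.

The event has probability bounded below for $0<s\le1$. We can therefore choose deterministic $L_n<\infty$ such that
$$\kappa_n:=\int_0^{L_n}\mathbb E|Y_n(k)|^2\,k\,dk\gtrsim\frac1{1+|n|}.$$

Given a trigonometric polynomial $g=\sum g_ne^{in\theta}$, define the random datum
$$f=\sum_n\frac{g_n}{\kappa_n}\int_0^{L_n}\overline{Y_n(k)}\,\psi_{n,k}\,k\,dk.$$
Plancherel's theorem for the Hankel transform gives
$$\mathbb E\|f\|_2^2=2\pi\sum_n|g_n|^2/\kappa_n\lesssim\|g\|_{H^{1/2}}^2.$$

The solution $u=U(t)f$ is obtained by inserting $e^{-itk^2}$ in the integrals. It is bounded and continuous. Since $\psi_{n,k}(e^{i\theta}x)=e^{in\theta}\psi_{n,k}(x)$, the definitions of $Y_n$ and $\kappa_n$ give the exact identity
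$$\mathbb E\int_0^\infty e^{-t}u(t,e^{i\theta}b_t)\,dt=g(\theta).$$
All functions of $\theta$ here lie in one finite-dimensional space, so $\|u(t,re^{i\cdot})\|_Z$ is continuous in $(t,r)$. By rotation invariance and Cauchy–Schwarz,
$$\|g\|_Z\le\mathbb E\int_0^\infty e^{-t}\sup_r\|u(t,re^{i\cdot})\|_Z\,dt\le A\,\mathbb E\|f\|_2\le CA\|g\|_{H^{1/2}}.\qquad∎$$

### Necessity in Theorem 3

Apply Proposition 13 to $\|g\|_Z=\|\omega(|D|)^{-1}g\|_\infty$ and evaluate at $\theta=0$. This gives
$$\Big|\sum_n\frac{g_n}{\omega(|n|)}\Big|\le C\Big(\sum_n(1+|n|)|g_n|^2\Big)^{1/2}$$
for all finite sequences. By duality, $\sum_n(1+|n|)^{-1}\omega(|n|)^{-2}<\infty$. This completes the proof of Theorem 3. ∎

### Optimality in Theorem 2

*The constant for $L^p$.* Let $N=\lceil e^p\rceil$ and $g=\sum_{n=1}^Ne^{in\theta}/n$. Then $\|g\|_{H^{1/2}}\le C\sqrt p$. Also $|g|\ge\frac12\log N$ for $|\theta|\le1/N$, so $\|g\|_p\ge cp$. By Proposition 13, the best constant in (E) for $Z=L^p$ is at least $c'\sqrt p$, with $c'>0$ absolute.

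*Optimality of $X$.* Let $Z$ be a rearrangement-invariant Banach function space satisfying (E). Proposition 13 and the Fatou property give $H^{1/2}\hookrightarrow Z$. That this forces $X\hookrightarrow Z$ is a version of the known optimality of $X$ in the limiting Sobolev embedding [5, 6]. We include a proof.

Let $g$ be bounded, and put $h(y)=g^*(e^{2-y})$ for $y>2$. Then $h$ is nondecreasing and $\|g\|_X^2=\int_2^\infty h(y)^2y^{-2}dy$. Set
$$H(y)=\frac1{\log2}\int_y^{2y}h(\eta)\frac{d\eta}\eta.$$
By monotonicity and (1),
$$h(y)\le H(y)\le\sqrt{2y}\,\|g\|_X,\qquad 0\le H'(y)\le\frac{h(2y)}{y\log2}\quad\text{a.e.}$$

On the unit disc define $\Phi(x)=H\big(2+\log(\pi/|x-1|)\big)$. Polar coordinates centered at the point $1$ give
$$\|\Phi\|_2\lesssim\|g\|_X,\qquad \|\nabla\Phi\|_2^2\le2\pi\int_2^\infty H'(y)^2dy\lesssim\|g\|_X^2.$$
By the trace theorem, $\phi(\theta)=\Phi(e^{i\theta})$ satisfies $\|\phi\|_{H^{1/2}}\lesssim\|g\|_X$.

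Since $|e^{i\theta}-1|\le|\theta|$, we have $\phi(\theta)\ge g^*(|\theta|/\pi)$ for $0<|\theta|<\pi$. The function on the right is equimeasurable with $|g|$. Therefore
$$\|g\|_Z\le\|\phi\|_Z\le C_Z\|g\|_X.$$
Truncation and the Fatou property remove the boundedness assumption. This completes the proof of Theorem 2. ∎

## References

1. A. Benedek, R. Panzone, *The spaces $L^P$, with mixed norm*, Duke Math. J. 28 (1961), 301–324.
2. C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
3. H. Brezis, S. Wainger, *A note on limiting cases of Sobolev embeddings and convolution inequalities*, Comm. Partial Differential Equations 5 (1980), 773–789.
4. M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001), 409–425.
5. M. Cwikel, E. Pustylnik, *Sobolev type embeddings in the limiting case*, J. Fourier Anal. Appl. 4 (1998), 433–446.
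6. D. E. Edmunds, R. Kerman, L. Pick, *Optimal Sobolev imbeddings involving rearrangement-invariant quasinorms*, J. Funct. Anal. 170 (2000), 307–355.
7. Z. Guo, J. Li, K. Nakanishi, L. Yan, *On the boundary Strichartz estimates for wave and Schrödinger equations*, J. Differential Equations 265 (2018), 5656–5675; arXiv:1805.01180.
8. S. Gustafson, K. Nakanishi, T.-P. Tsai, *Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau–Lifshitz, and Schrödinger maps on $\mathbb R^2$*, Comm. Math. Phys. 300 (2010), 205–242; arXiv:0904.0461.
9. K. Hansson, *Imbedding theorems of Sobolev type in potential theory*, Math. Scand. 45 (1979), 77–102.
10. M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.
11. J. Kim, Y. Lee, I. Seo, *Endpoint Strichartz estimates with angular integrability and some applications*, arXiv:1912.12784.
12. S. Machihara, M. Nakamura, K. Nakanishi, T. Ozawa, *Endpoint Strichartz estimates and global solutions for the nonlinear Dirac equation*, J. Funct. Anal. 219 (2005), 1–20.
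13. S. J. Montgomery-Smith, *Time decay for the bounded mean oscillation of solutions of the Schrödinger and wave equations*, Duke Math. J. 91 (1998), 393–408.
14. A. Stefanov, *Strichartz estimates for the Schrödinger equation with radial data*, Proc. Amer. Math. Soc. 129 (2001), 1395–1401.
15. E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
16. T. Tao, *Spherically averaged endpoint Strichartz estimates for the two-dimensional Schrödinger equation*, Comm. Partial Differential Equations 25 (2000), 1471–1485; arXiv:math/9811168.
17. T. Tao, *A counterexample to an endpoint bilinear Strichartz inequality*, Electron. J. Differential Equations 2006, No. 151.
18. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
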